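\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\title[Green functions of critical operators]{Green functions of critical elliptic operators on Riemannian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a critical second-order elliptic operator, not necessarily symmetric, on a noncompact Riemannian manifold. Extending a theorem of Li and Tam, Ganguly and Pinchover showed that the Dirichlet Green functions of an exhaustion can be renormalized so that a subsequence converges to a Green function of $P$, and that the limit is bounded above, away from its pole, by a multiple of the ground state.

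We give a short proof of their theorem. One application of the Harnack inequality in each variable bounds the oscillation of the regular parts of the Dirichlet Green functions, and the Arzel\`a--Ascoli theorem then produces the whole kernel at once. No analysis at the pole is needed, and one of the original hypotheses can be dropped.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35J08; Secondary 31C12, 35A08, 35B09.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $M$ be a connected, noncompact, second countable Riemannian manifold of class $C^2$ and dimension $N\geq 2$, carrying a measure $\mathrm{d}\nu=f\,\mathrm{dvol}$ with $f>0$. We study an operator with real coefficients
\begin{equation}\label{eq_P}
Pu:=-\operatorname{div}\big(A\nabla u+u\tilde b\big)+b\cdot\nabla u+cu,
\end{equation}
where $A$ is symmetric and locally uniformly positive definite, and the divergence is taken with respect to $\nu$. The formal adjoint of $P$ in $L^2(M,\mathrm{d}\nu)$ is written $P^\star$, and $P$ is called \emph{symmetric} if $b=\tilde b$. Solutions are weak solutions of class $W^{1,2}_{\loc}$.

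As in \cite{GP}, the coefficients need only be regular enough for the standard local elliptic theory, and the facts that we use are listed in Section~\ref{sec_statement}. It suffices that $A$ and $f$ are locally H\"older continuous, $b,\tilde b\in L^p_{\loc}$ and $c\in L^{p/2}_{\loc}$ for some $p>N$. We always suppose that $Pu=0$ has a positive solution in $M$.

\begin{definition}\label{def_green}
A \emph{Green function} of $P$ in $M$ is a function $G_P^M:M\times M\to[-\infty,\infty]$ such that
$$
P\,G_P^M(\cdot,y)=\delta_y,\qquad P^\star G_P^M(x,\cdot)=\delta_x\qquad\forall x,y\in M.
$$
The corresponding Green function of $P^\star$ is $G_{P^\star}^M(x,y):=G_P^M(y,x)$.
\end{definition}

An \emph{exhaustion} of $M$ is a sequence of smooth domains $\emptyset\neq M_1\Subset M_2\Subset\cdots$ whose union is $M$. The Dirichlet Green functions $G_P^{M_j}$ increase with $j$. Either they converge to the minimal positive Green function of $P$, or
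\begin{equation}\label{eq_critical}
\lim_{j\to\infty}G_P^{M_j}(x,y)=\infty\qquad\forall x\neq y.
\end{equation}
In the second case $P$ is called \emph{critical} in $M$.

For the Laplace--Beltrami operator of a complete manifold, Li and Tam \cite{LT} showed that the divergence in \eqref{eq_critical} can be removed by subtracting constants. This gave a constructive proof of Malgrange's existence theorem \cite{Mal}; see also \cite{Chi} and \cite[Chapter~17]{Li}. Ganguly and Pinchover \cite[Theorem~2.5]{GP} extended the construction to all critical operators of the form \eqref{eq_P}. Their proof follows the plan of \cite{LT} and has three stages. For a fixed pole, the oscillation of $G_P^{M_j}$ on annuli is bounded by a blow-up argument. The singularity of the limit is then identified, under the additional hypothesis that quotients of positive solutions have limits at isolated singularities \cite[(1.3)]{GP}. Finally, the constants and subsequences belonging to different poles are reconciled by means of a Liouville theorem.

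The aim of this note is to replace these three stages by one direct estimate, Lemma~\ref{lem_key}. The device behind the lemma is classical: subtract a Green function from its maximum on a surface surrounding the pole, and apply the Harnack inequality to the difference. It is used to construct the dipole Green function of a Riemann surface in the proofs of the uniformization theorem in \cite[Chapter~XVI]{Gam} and \cite{Mar}. Our contribution is to apply it to the \emph{regular part} $G_P^{M_j}-G_P^{M_k}$, on a domain that contains the pole, with a constant that is locally uniform in the pole. The same estimate for $P^\star$ then gives compactness in both variables together. The limit differs from $G_P^{M_k}$ by a solution, so it has the right singularity, and there are no poles to reconcile. In particular, the hypothesis \cite[(1.3)]{GP} is not needed. The normalization by ground states and the deduction of the upper bounds from the maximum principle are as in \cite{LT,GP}.

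The paper is arranged as follows. Section~\ref{sec_statement} collects the standard facts and states the theorem, and Section~\ref{sec_proof} contains the proof. Section~\ref{sec_remarks}, which the proof does not use, shows by an example that two features of the statement cannot be improved.

We write $U\Subset V$ if $\overline U$ is a compact subset of the open set $V$. The oscillation $\sup_E u-\inf_E u$ is denoted by $\operatorname{Osc}_E u$, and $x\to\bar\infty$ means that $x$ leaves every compact subset of $M$.

\section{Statement of the main result}\label{sec_statement}

Condition \eqref{eq_critical} does not depend on the exhaustion, and it holds for $P$ if and only if it holds for $P^\star$. It is equivalent to the existence of an Agmon ground state. For a critical operator the positive solution in $M$ is unique up to a constant factor, and it is the \emph{ground state} (see \cite{P88,P07}). We denote the ground states of $P$ and $P^\star$ by $\Phi$ and $\Phi^\star$.

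We use the following standard facts, for both $P$ and $P^\star$ (see \cite{St}, \cite[Chapter~8]{GT} and \cite{P07}). All of them concern relatively compact parts of $M$.

\begin{itemize}
\item[(F1)] \emph{Harnack inequality.} Solutions are continuous. For each compact subset $K$ of a domain $\Omega$ there is $H$ such that $\max_K u\leq H\min_K u$ for all nonnegative solutions $u$ in $\Omega$.

\item[(F2)] \emph{Interior estimates.} A locally bounded family of solutions is locally equicontinuous, and a locally uniform limit of solutions is a solution.

\item[(F3)] \emph{Dirichlet Green functions.} Each smooth domain $\Omega\Subset M$ has a positive Green function $G_P^\Omega$ that is continuous off the diagonal in $\overline\Omega\times\Omega$ and vanishes on $\partial\Omega\times\Omega$. Moreover, $G_{P^\star}^\Omega(x,y)=G_P^\Omega(y,x)$.

\item[(F4)] \emph{Weyl's lemma.} If $Pu=Pv=\delta_y$ in a domain, then $u-v$ extends across $y$ to a solution in that domain.
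\end{itemize}

\begin{definition}\label{def_LT}
A Green function $G_P^M$ of a critical operator $P$ is \emph{obtained by the Li--Tam construction}, or is a \emph{Li--Tam Green function}, if there are an exhaustion $\{M_j\}$ and real numbers $a_j$ such that
\begin{equation}\label{eq_LT}
G_P^M(x,y)=\lim_{j\to\infty}\Big(G_P^{M_j}(x,y)-a_j\Phi(x)\Phi^\star(y)\Big)\qquad\forall x\neq y.
\end{equation}
\end{definition}

A subsequence of an exhaustion is an exhaustion, so this definition includes the subsequential limits of \cite{LT,GP}. The following is \cite[Theorem~2.5]{GP}, without the hypothesis \cite[(1.3)]{GP}.

\begin{theorem}\label{thm_main}
Let $P$ be an operator of the form \eqref{eq_P} that is critical in $M$.
\begin{enumerate}
\item $P$ has a Li--Tam Green function. More precisely, for every exhaustion there are numbers $a_j$ such that, along a subsequence, the limit \eqref{eq_LT} exists locally uniformly off the diagonal and is a Green function. If $P$ is symmetric, then so is every Li--Tam Green function.

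\item Let $G_P^M$ be any Li--Tam Green function. For each $y\in M$ and each neighborhood $U_y$ of $y$ there is $C>0$ such that
$$
G_P^M(x,y)\leq C\Phi(x),\qquad G_{P^\star}^M(x,y)\leq C\Phi^\star(x)\qquad\forall x\in M\setminus U_y.
$$

\item Every Green function $\hat G_P^M$ satisfies
$$
\liminf_{x\to\bar\infty}\frac{\hat G_P^M(x,y)}{\Phi(x)}=-\infty\qquad\forall y\in M.
$$

\item For each $z\in M$ and each neighborhood $U_z$ of $z$ there is a Li--Tam Green function $\hat G_P^M$ with $\hat G_P^M(x,z)<0$ for all $x\in M\setminus U_z$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Call $u$ \emph{harmonic} if $P(\Phi u)=0$, and \emph{coharmonic} if $P^\star(\Phi^\star u)=0$. Both classes contain the constants and satisfy (F1) and (F2). Hence they obey the maximum principle on every open set $D\Subset M$. Indeed, if such a function $u\in C(\overline D)$ attains its maximum at a point of $D$, then (F1), applied to $\max u-u$, shows that $u$ is constant on the component of that point, up to its boundary.

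Fix an exhaustion $\{M_j\}$, and put
$$
g_j(x,y):=\frac{G_P^{M_j}(x,y)}{\Phi(x)\Phi^\star(y)},\qquad r_{j,k}:=g_j-g_k\quad\text{on }M_k\times M_k\quad(j>k).
$$
By (F3) and (F4), $r_{j,k}(\cdot,y)$ extends to the harmonic function in $M_k$ with boundary values $g_j(\cdot,y)$. Likewise, $r_{j,k}(x,\cdot)$ extends to the coharmonic function with boundary values $g_j(x,\cdot)$. By the maximum principle both extensions are jointly continuous, so they agree on the diagonal.

If $U$ is open and $y\in U\Subset M_j$, the maximum principle in $M_j\setminus\overline U$ gives
\begin{equation}\label{eq_max}
g_j(x,y)\leq\max_{\partial U}g_j(\cdot,y)\qquad\forall x\in\overline{M_j}\setminus U.
\end{equation}

\begin{lemma}\label{lem_key}
For every $k$ and every compact set $K\subset M_k$,
$$
\sup_{j>k}\ \operatorname{Osc}_{K\times K}r_{j,k}<\infty .
$$
\end{lemma}

\begin{proof}
Choose an open set $U$ with $K\subset U\Subset M_k$. Let $H$ be the Harnack constant of $\overline U$ in $M_k$ for harmonic functions, and let $m:=\max_{\partial U\times K}g_k$. Given $j>k$ and $y\in K$, let $\xi$ be a point where $g_j(\cdot,y)$ attains its maximum over $\partial U$. The function
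$$
h:=g_j(\xi,y)-r_{j,k}(\cdot,y)
$$
is harmonic in $M_k$. Its boundary values $g_j(\xi,y)-g_j(\cdot,y)$ are nonnegative by \eqref{eq_max}, so $h\geq0$. Moreover, $h(\xi)=g_k(\xi,y)\leq m$. Hence $0\leq h\leq Hm$ on $\overline U$, and so
$$
|r_{j,k}(x,y)-r_{j,k}(x',y)|\leq Hm\qquad\forall x,x',y\in K.
$$
The same argument for $P^\star$ gives $|r_{j,k}(x',y)-r_{j,k}(x',y')|\leq H^\star m^\star$ for all $x',y,y'\in K$. The constants do not depend on $j$, and adding the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(1) Fix distinct points $x_0,y_0\in M_1$, and let $a_j:=g_j(x_0,y_0)$. For each $k$, the functions
$$
g_j-a_j-g_k=r_{j,k}-r_{j,k}(x_0,y_0)-g_k(x_0,y_0)\qquad(j>k)
$$
form a locally bounded sequence on $M_k\times M_k$, by Lemma~\ref{lem_key}. They are harmonic in $x$ and coharmonic in $y$, so (F2), applied in each variable, shows that they are locally equicontinuous.

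By the Arzel\`a--Ascoli theorem and a diagonal argument, there is one subsequence of the indices $j$ along which they converge locally uniformly on $M_k\times M_k$ for every $k$. By (F2), the limit $w_k$ is harmonic in $x$ and coharmonic in $y$. Along this subsequence the limit \eqref{eq_LT} therefore exists locally uniformly off the diagonal, and
$$
G_P^M(x,y)=G_P^{M_k}(x,y)+\Phi(x)\Phi^\star(y)\,w_k(x,y)\qquad\text{in }M_k\times M_k.
$$
The last term is annihilated by $P$ in $x$ and by $P^\star$ in $y$. Since $k$ is arbitrary, $G_P^M$ is a Green function.

If $P$ is symmetric, then $\Phi^\star$ is a multiple of $\Phi$, and every term in \eqref{eq_LT} is symmetric.

\medskip

(2) Let $G_P^M(x,y)=\Phi(x)\Phi^\star(y)g(x,y)$ be given by \eqref{eq_LT}, with any exhaustion and any numbers $a_j$. Since $g_j(x_0,y_0)-a_j$ converges, the proof of (1) shows that $g_j-a_j\to g$ locally uniformly off the diagonal along a subsequence. Choose an open set $U\Subset M$ with $y\in U\subset U_y$. Subtracting $a_j$ from both sides of \eqref{eq_max} and passing to the limit, we get
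$$
g(x,y)\leq\max_{\partial U}g(\cdot,y)<\infty\qquad\forall x\in M\setminus U.
$$
This is the first inequality. The second is the same statement for $G_{P^\star}^M$, which is a Li--Tam Green function of $P^\star$.

\medskip

(3) Write $\hat G_P^M(x,y)=\Phi(x)\Phi^\star(y)\hat g(x,y)$, and suppose that $\hat g(\cdot,y)\geq-C$ outside a compact set. For large $j$, the function $\hat g(\cdot,y)-g_j(\cdot,y)$ is harmonic in $M_j$ by (F4), and it is at least $-C$ on $\partial M_j$. Hence $g_j(\cdot,y)\leq\hat g(\cdot,y)+C$ in $M_j\setminus\{y\}$, which contradicts \eqref{eq_critical}.

\medskip

(4) Take $G_P^M$ from (1), and take $C$ from (2) with $y=z$. Adding $t:=(C+1)/\Phi^\star(z)$ to every $a_j$ yields the Li--Tam Green function
$$
\hat G_P^M(x,y):=G_P^M(x,y)-t\,\Phi(x)\Phi^\star(y),
$$
and $\hat G_P^M(x,z)\leq-\Phi(x)<0$ for all $x\in M\setminus U_z$.
\end{proof}

\section{An Example and Concluding Remarks}\label{sec_remarks}

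\begin{remark}
The constants used in \cite{GP} are $\min_{\partial M_1}g_j(\cdot,p)$ for a fixed $p\in M_1$. By Lemma~\ref{lem_key} they differ from ours by a bounded sequence. So the two choices give the same subsequential limits, up to adding a multiple of $\Phi(x)\Phi^\star(y)$.
\end{remark}

Li--Tam Green functions are known not to be unique in general (see, e.g., \cite[Section~2]{EP}). The flat cylinder shows that the subsequence in part (1) is needed, and that the lower limit in part (3) need not be a limit.

\begin{example}\label{ex_cylinder}
Let $M=\R\times(\R/\mathbb{Z})$ and $P=-\Delta$, so that $\Phi=\Phi^\star=1$. Take $M_j=(-\alpha_j,\beta_j)\times(\R/\mathbb{Z})$ and $y=(0,0)$. The mean of $G_P^{M_j}(\cdot,y)$ over the circle $\{s\}\times(\R/\mathbb{Z})$ is the Dirichlet Green function of the interval $(-\alpha_j,\beta_j)$ with pole $0$, namely
$$
\frac{\alpha_j\beta_j}{\alpha_j+\beta_j}-\lambda_js^+-(1-\lambda_j)s^-,\qquad\text{where }\lambda_j:=\frac{\alpha_j}{\alpha_j+\beta_j}.
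$$
Along any subsequence for which \eqref{eq_LT} converges locally uniformly off the diagonal, $\lambda_j$ therefore tends to some $\lambda$. For $s\neq0$, the means of the limit are $\mathrm{const}-\lambda s^+-(1-\lambda)s^-$.

(a) Let $\alpha_j=4^j$, and let $\beta_j=4^j$ for even $j$ and $\beta_j=2\cdot4^j$ for odd $j$. Then $\lambda_j$ alternates between $1/2$ and $1/3$, so no choice of $a_j$ makes the full sequence converge. With $a_j=g_j(x_0,y_0)$, the even and the odd indices yield two different Li--Tam Green functions, both vanishing at $(x_0,y_0)$.

(b) Let $\alpha_j=j$ and $\beta_j=j^2$. Then $\lambda=0$, and the means of $G_P^M(\cdot,y)$ are constant for $s>0$. Hence $G_P^M(x,y)$ does not tend to $-\infty$ as $x\to\bar\infty$.
\end{example}

\begin{remark}
For the class in Definition~\ref{def_LT}, Example~\ref{ex_cylinder}(b) answers \cite[Problem~2.11]{GP} in the negative. Example~\ref{ex_cylinder}(a) shows that the separate uniqueness assertions in the arXiv version of \cite{GP}, namely Corollary~2.10 and the implication $(4)\Rightarrow(2)$ of Theorem~2.8, do not hold for this class without a further assumption. Theorem~\ref{thm_main} is independent of those assertions.
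\end{remark}

\end{document}
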